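\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\lr}{\ell_R}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\hd}{\widehat d}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Computing reflection length]{Computing reflection length in\\ an arbitrary Coxeter group}
\author{Claude}
\date{Autonomous unpublished manuscript}

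\begin{abstract}
Reflection length has a simple formula in spherical and affine Coxeter groups. In this article we prove a dichotomy for computing it in every Coxeter group of finite rank. If an irreducible group has two commuting standard parabolic subgroups that are not virtually abelian, the problem is NP-complete. Otherwise an explicit recursion solves it in time $n^{O(\log n)}$. The recursion takes polynomial time in all hyperbolic reflection groups, while in some right-angled groups its running time is optimal under the Exponential Time Hypothesis.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $W$ be a Coxeter group with finite Coxeter generating set $S$, and let $R$ be the set of conjugates of elements of $S$. The \emph{reflection length} $\lr(w)$ is the least number of factors from $R$ needed to write $w$. Carter \cite{Car} identified it with a dimension when $W$ is spherical. Lewis, McCammond, Petersen and Schwer \cite{LMPS} expressed it in terms of two dimensions when $W$ is affine, and they asked whether their formula extends to other infinite Coxeter groups. There $\lr$ is unbounded \cite{Dus}, and much of the later work concerns bounds, special elements and asymptotics \cite{DP,Lo1,Lo2,FLM}. The one general tool is the following.

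\begin{thm*}[Dyer \cite{Dye}]
Given a reduced word for $w$, the least number of letters whose deletion leaves a word for the identity is $\lr(w)$.
\end{thm*}

For a word of length $n$ this leaves $2^n$ subwords to examine. In this article we determine which Coxeter groups admit an essentially better method. The group $W$ is always fixed, and the input is a word of length $n$ in $S$. Call $I\subset S$ \emph{tame} if each of its irreducible components is spherical or affine, and \emph{wild} otherwise. Two subsets of $S$ are \emph{orthogonal} if they are disjoint and commute elementwise. Reflection length is additive over direct factors, so it suffices to treat irreducible groups.

\begin{mainthm}[Dichotomy]\label{main:dich}
Let $W$ be an irreducible Coxeter group.
\begin{enumerate}
\item If $S$ does not contain two orthogonal wild subsets, then $\lr(w)$ and a shortest reflection factorization of $w$ can be computed in time $n^{O(\log n)}$.
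\item If $S$ contains two orthogonal wild subsets, then deciding whether $\lr(w)\leq k$, given $w$ and $k$, is NP-complete.
\end{enumerate}
\end{mainthm}

In the first case, reflection length is given by a recursion over subwords (Proposition~\ref{prop:recursion}). The second case, which already occurs in rank $7$, answers the question of \cite{LMPS} negatively in a strong sense. Unless $\mathrm{P}=\mathrm{NP}$, no formula that can be evaluated in polynomial time covers these groups. Unless $\mathrm{NP}=\mathrm{coNP}$, there is not even an efficiently checkable certificate that a factorization is shortest (Corollary~\ref{cor:cert}).

For the groups of most geometric interest, the recursion is faster.

\begin{mainthm}[Polynomial time]\label{main:poly}
Suppose that $I\cup J$ is tame whenever $I,J\subset S$ are orthogonal and non-spherical. Then $\lr(w)$ and a shortest reflection factorization of $w$ can be computed in polynomial time.
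\end{mainthm}

This hypothesis says that the Davis complex has isolated flats \cite{Cap}. It holds for word-hyperbolic Coxeter groups, for all finitely generated discrete reflection groups of real hyperbolic space, and for all irreducible Coxeter groups of rank at most $5$. One might expect the first case of Theorem~\ref{main:dich} to be polynomial as well, but a standard hypothesis rules this out. The \emph{Exponential Time Hypothesis} (ETH) \cite{IP} implies that \texttt{3SAT} with $\nu$ variables cannot be solved in time $2^{o(\nu)}$.

\begin{mainthm}[Sharpness]\label{main:sharp}
Assume ETH. If an irreducible Coxeter group contains the right-angled Artin group of a cycle of length at least $5$, then its reflection length cannot be computed in time $n^{o(\log n)}$.
\end{mainthm}

There is a right-angled Coxeter group of rank $10$ to which both Theorem~\ref{main:sharp} and Theorem~\ref{main:dich}(1) apply (Corollary~\ref{cor:three}). Under ETH, its reflection length problem is neither in P nor NP-complete.

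We now describe the closest earlier work. In universal Coxeter groups, Dyer's theorem leads to a cubic algorithm \cite{Lia,DFNT}; see also \cite{BGKM}. It can also be combined with the algorithms for acyclic automata over hyperbolic groups \cite{MNU} and over certain free products \cite{FNU,LZ}, and this gives polynomial time in those cases. We know of no earlier hardness result for a fixed Coxeter group, since the rank varies in \cite[Appendix~A]{LMPS}.

Our upper bounds use Gilman's idea of triangulating loops by short diagonals \cite{Gil}, with distances measured after coning off the tame parabolic subgroups. Genevois \cite{Gen} proved hyperbolicity of a similar cone-off for graph products without $F_2\times F_2$ subgroups. Cashen, Chu and Tao \cite{CCT1,CCT2} obtain hyperbolic graphs from Coxeter groups by coning off wide parabolic subgroups, which may have exponential growth. Our lower bounds rest on an exact formula for the reflection length of certain words (Proposition~\ref{prop:choice}). It reduces the subset sum problem of \cite{MNU} to reflection length. That problem is known to be NP-complete in $F_2\times F_2$ \cite{LZ16}.

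\subsection*{Structure}
Section~\ref{sec:walls} contains background and two facts about chains of walls. In Section~\ref{sec:upper} we give the recursion and prove Theorems~\ref{main:dich}(1) and~\ref{main:poly}. In Section~\ref{sec:lower} we prove Theorem~\ref{main:dich}(2). Section~\ref{sec:right} treats right-angled groups and proves Theorem~\ref{main:sharp}. Section~\ref{sec:future} lists some remaining questions.

\section{Walls in Coxeter groups}\label{sec:walls}

In this section we fix notation and study the walls crossed by a geodesic. Standard facts can be found in \cite{Hum,BB}. We write $\ell$ for word length and $W_I=\langle I\rangle$. A \emph{path} is a sequence in $W$ whose consecutive terms are equal or adjacent in the Cayley graph of $(W,S)$. A \emph{geodesic} is a shortest path. All constants may depend on $W$.

\subsection{Reflection length}

We need Dyer's theorem for words that are not reduced.

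\begin{lem}[Deleting letters]\label{lem:delete}
Given any word for $w$, the least number of letters whose deletion leaves a word for the identity is $\lr(w)$.
\end{lem}

\begin{proof}
Deleting a letter multiplies the element by a reflection, so at least $\lr(w)$ deletions are needed. If $w\neq1$, Dyer's theorem gives $r\in R$ with $\ell(rw)<\ell(w)$ and $\lr(rw)=\lr(w)-1$. The strong exchange condition holds for arbitrary words \cite[\S5.8]{Hum}, so deleting one letter of the given word produces a word for $rw$. Now induct on $\lr(w)$.
\end{proof}

\begin{rem}[Basic algorithms]\label{rem:alg}
Words can be compared in polynomial time using the geometric representation, whose matrices have algebraic integer entries in a fixed number field. By Lemma~\ref{lem:delete}, the problem $\lr(w)\leq k$ is therefore in NP, and it is in P for each fixed $k$. An optimal set of deletions yields a shortest factorization, whose reflections have length less than $2n$.
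\end{rem}

\subsection{Roots and half-spaces}

Let $V$ be the geometric representation, with simple roots $\alpha_s$ and invariant form $\ip{\alpha_s}{\alpha_t}=-\cos(\pi/m_{st})$, read as $-1$ when $m_{st}=\infty$. Let $V_I$ be the span of the $\alpha_s$ with $s\in I$. The set $I$ is tame exactly when the form is positive semidefinite on $V_I$, and then $W_I$ is virtually abelian. Supports and inequalities for vectors refer to the basis of simple roots, and the \emph{height} of a vector is the sum of its coordinates.

\begin{defn}[Half-spaces]
A root $\alpha$ defines the \emph{half-space} $\alpha^+=\{w\in W\mid w^{-1}\alpha\geq0\}$, whose complement is $(-\alpha)^+$. The edges between these two sets form a \emph{wall}. Roots $\alpha$ and $\beta$ \emph{cross} if all four sets $(\pm\alpha)^+\cap(\pm\beta)^+$ are nonempty. Put
\[
\Phi(x,y)=\{\alpha\mid x\in\alpha^+,\ y\notin\alpha^+\}.
\]
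A geodesic from $x$ to $y$ crosses the wall of each of these roots once, and it crosses no other wall.
\end{defn}

We use two results of Brink and Howlett \cite{BHo}; see also \cite[\S\S4.5, 4.7]{BB}. First, for distinct roots, one of $\alpha^+$ and $\beta^+$ contains the other if and only if $\ip\alpha\beta\geq1$. Hence crossing roots satisfy $|\ip\alpha\beta|<1$. Second, the products of two roots that lie in $[-1,1]$ form a finite set, which we call $\cC$.

\begin{defn}[Imaginary cone]
Let $\cK=\{u\geq0\mid\ip u{\alpha_s}\leq0\text{ for all }s\}$ and let $\cZ=W\cK$. Induction on $\ell(w)$ gives $wu\geq u$ for $u\in\cK$. Thus every vector in $\cZ$ is nonnegative, and $\ip uv\leq0$ for $u,v\in\cZ$.
\end{defn}

The next lemma is due to Fu \cite{Fu}. We include a short proof.

\begin{lem}[Nested half-spaces]\label{lem:nested}
If $\alpha^+\subsetneq\beta^+$, then $\beta-\alpha\in\cZ$.
\end{lem}

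\begin{proof}
A positive root that is not simple pairs positively with some simple root. Since $\cC$ is finite, the corresponding reflection lowers its height by at least a fixed amount. So only finitely many positive roots have height below any given bound.

For $w\in\beta^+\setminus\alpha^+$, the vector $u=w^{-1}(\beta-\alpha)$ is the sum of the positive roots $w^{-1}\beta$ and $-w^{-1}\alpha$. Choose such a $w$ minimizing the height of $u$. The vector $u$ pairs with each of these two roots to give $1-\ip\alpha\beta\leq0$. If $\ip u{\alpha_s}>0$, then $\alpha_s$ is neither of them, so $ws\in\beta^+\setminus\alpha^+$. As $su$ has smaller height than $u$, this is impossible. Thus $u\in\cK$.
\end{proof}

\begin{lem}[Supports]\label{lem:supp}
Let $u\geq0$ have support $I$, and let $S_u=\{s\mid\ip u{\alpha_s}=0\}$. Then $S_u\setminus I$ is orthogonal to $I$. Every $x$ supported on $I\cap S_u$ satisfies $\ip xx\geq0$. If equality holds and $I$ is irreducible, then $x\in\R u$.
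\end{lem}

\begin{proof}
The first claim holds because distinct simple roots pair nonpositively. For the others, write $x_s=c_su_s$ for $s\in I$. Then
\[
\ip xx=\sum_{s\in I}u_sc_s^2\ip u{\alpha_s}-\frac12\sum_{s,t\in I}u_su_t\ip{\alpha_s}{\alpha_t}(c_s-c_t)^2.
\]
The first sum vanishes, and each term of the second is nonpositive.
\end{proof}

\begin{lem}[Flat chains]\label{lem:flat}
If $\alpha_1^+\subsetneq\dots\subsetneq\alpha_r^+$ and $\ip{\alpha_1}{\alpha_r}=1$, then every $\alpha_i$ lies on the line $\alpha_1+\R u$, where $u=\alpha_r-\alpha_1$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:nested} we may translate by $W$ so that $u\in\cK$. Let $I=\supp u$. Since $\ip uu=0$, we have $I\subset S_u$. The vectors $\gamma_k=\alpha_1+ku$ with $k\geq0$ are roots, because reflection in $\gamma_k$ sends $\gamma_{k-1}$ to $-\gamma_{k+1}$. For large $k$, the root $\gamma_k$ is positive and its support contains $I$. That support lies in $S_u$, since $\ip u{\gamma_k}=0$. Supports of roots are irreducible, so $I$ is irreducible by Lemma~\ref{lem:supp}.

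Now let $x=\alpha_i-\alpha_1$. Lemma~\ref{lem:nested} gives $0\leq x\leq u$, and $\ip xx=2-2\ip{\alpha_1}{\alpha_i}\leq0$. So $x\in\R u$ by Lemma~\ref{lem:supp}.
\end{proof}

\subsection{Wild chains}

\begin{defn}[Wild chains]
Write $\alpha\prec\beta$ if $\alpha^+\subsetneq\beta^+$ and $\ip\alpha\beta>1$. When $\alpha^+\subsetneq\beta^+\subsetneq\gamma^+$, the inequality $\ip{\beta-\alpha}{\gamma-\beta}\leq0$ reads $\ip\alpha\gamma\geq\ip\alpha\beta+\ip\beta\gamma-1$. Hence $\prec$ is transitive. For a finite set $A$ of roots, let $\ch(A)$ be the largest size of a $\prec$-chain in $A$. Then $\ch(A\cup A')\leq\ch(A)+\ch(A')$.
\end{defn}

Suppose that a geodesic from $x$ to $y$ crosses $\alpha\in\Phi(x,y)$ before $\beta\in\Phi(x,y)$. Then either the two roots cross or $\alpha^+\subsetneq\beta^+$. In particular,
\begin{equation}\label{eq:alt}
\ip\alpha\beta\in\cC\qquad\text{or}\qquad\alpha\prec\beta.
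\end{equation}

The following is a variant of the grid lemma of Caprace and Marquis \cite{CM}.

\begin{lem}[No wild grids]\label{lem:grid}
Suppose that $S$ does not contain two orthogonal wild subsets. If every root of $A$ crosses every root of $A'$, then $\ch(A)\leq|\cC|^2$ or $\ch(A')\leq|\cC|^2$.
\end{lem}

\begin{proof}
Suppose not, and choose $\beta\prec\beta'$ in $A'$. By the pigeonhole principle, there are $\alpha\prec\alpha'$ in $A$ with equal products against $\beta$ and equal products against $\beta'$. The vectors $u=\alpha'-\alpha$ and $v=\beta'-\beta$ lie in $\cZ$ and satisfy
\[
\ip uu<0,\qquad\ip vv<0,\qquad\ip uv=0.
\]
Translate so that $u\in\cK$. Since $v\geq0$, its support lies in $S_u$. Write $v=v'+v''$, with $v'$ supported on $\supp u$ and $v''$ supported off it. By Lemma~\ref{lem:supp}, the sets $\supp u$ and $\supp v''$ are orthogonal and $\ip{v'}{v'}\geq0$. Thus $\ip{v''}{v''}<0$, and both sets are wild.
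\end{proof}

\begin{defn}[Tame distance]\label{def:hd}
Let $\widehat X$ be the Cayley graph of $W$ with respect to the union of the subgroups $W_I$ with $I$ tame, and let $\hd$ be its metric. Call a word tame or wild according to its \emph{support}, the set of letters it uses. By the deletion condition, an element $g$ with $\hd(1,g)=m$ has a reduced word that is a concatenation of $m$ tame words.
\end{defn}

\begin{lem}[Finding wild chains]\label{lem:find}
For each $M$ there is an $M'$ such that $\ch(\Phi(x,y))\leq M$ implies $\hd(x,y)\leq M'$.
\end{lem}

\begin{proof}
Suppose that $\hd(x,y)$ is large. Cut a reduced word for $x^{-1}y$ greedily into maximal tame subwords. Any two consecutive ones form a wild word, so we obtain many consecutive wild subwords. Color each pair of cut points between these by the support of the subword they bound. Ramsey's theorem gives $N$ consecutive subwords with the same wild support $J$, where $N$ is as large as we like. Translate so that the first of them begins at the identity.

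Let $I$ be a wild irreducible component of $J$, and let $A_i$ be the set of roots of $\Phi(x,y)$ in $V_I$ that are crossed by the $i$-th subword. The roots crossed by that subword span $V_J$, by induction on its letters, and each lies in $V_I$ or in $V_{J\setminus I}$. So $A_i$ spans $V_I$.

Choose $\alpha_i\in A_i$ for every odd $i$. By \eqref{eq:alt} and Ramsey's theorem, there is an arbitrarily large subfamily that is a $\prec$-chain or has all pairwise products equal to one $c\in\cC$. It suffices to bound the size of a subfamily of the second kind. If $c<1$, its Gram matrix has corank at most $1$, so it has at most $|S|+1$ members.

Suppose that $c=1$ and that there are at least $2|\cC|+2$ members. By Lemma~\ref{lem:flat}, they lie on a line whose direction is a nonzero vector $u\in\cZ\cap V_I$. Split them into an early set $E$ and a late set $E'$, each with more than $|\cC|$ members, and choose an even $j$ with $A_j$ crossed between $E$ and $E'$. No $\beta\in A_j$ satisfies $\alpha\prec\beta\prec\alpha'$ with $\alpha\in E$ and $\alpha'\in E'$, because $\ip\alpha{\alpha'}=1$. By \eqref{eq:alt}, the function $\ip{\cdot}\beta$ therefore takes values in $\cC$ on all of $E$ or on all of $E'$. It is not injective on the line, so $\ip u\beta=0$.

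Since $A_j$ spans $V_I$, we get $I\subset S_u$. Lemma~\ref{lem:supp} now shows that $\supp u=I$ and that the form is positive semidefinite on $V_I$. This contradicts the wildness of $I$.
\end{proof}

\section{A recursion for reflection length}\label{sec:upper}

An optimal set of deletions turns a word into a closed path. In this section we show that this path can be triangulated using diagonals from a small set.

\subsection{The recursion}

\begin{defn}[Narrow graphs]
Let $X$ be a connected graph containing the Cayley graph of $(W,S)$, such that the left action of $W$ extends to $X$. Let $\rho$ be a function with nonnegative integer values. We call $X$ \emph{$\rho$-narrow} if any $x,y\in W$ are joined by a shortest edge path in $X$ whose vertices lie within $X$-distance $\rho(n)$ of every path in $W$ from $x$ to $y$ of length at most $n$. In this case put
\[
B_n=\{g\in W\mid\ell(g)\leq n,\ d_X(1,g)\leq2\rho(n)+2\}.
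\]
\end{defn}

\begin{prop}[Recursion]\label{prop:recursion}
Let $X$ be $\rho$-narrow, let $B\subset W$ be a finite set containing $B_n$, and let $w=s_1\cdots s_n$ with $n\geq1$. For $g\in B$, let $L(i-1,i;g)$ be $0$ if $g=s_i$, be $1$ if $g=1$, and be $\infty$ otherwise. For $j-i\geq2$ put
\[
L(i,j;g)=\min\{L(i,k;g')+L(k,j;g'')\},
\]
where $i<k<j$ and $g',g''\in B$ satisfy $g'g''=g$. Then $\lr(w)=L(0,n;1)$.
\end{prop}

\begin{proof}
Each finite value $L(i,j;g)$ counts a set of deletions that turns $s_{i+1}\cdots s_j$ into a word for $g$. So $L(0,n;1)\geq\lr(w)$.

Conversely, an optimal set of deletions gives a path $1=x_0,\dots,x_n=1$ that stands still at each deleted letter. It suffices to show that if $j-i\geq2$ and $x_i^{-1}x_j\in B_n$, then $x_i^{-1}x_k$ and $x_k^{-1}x_j$ lie in $B_n$ for some $i<k<j$. The bound on $\ell$ is automatic. Write $\rho=\rho(n)$. If $d_X(x_i,x_j)<2\rho+2$, take $k=i+1$. Otherwise, narrowness gives a vertex of $X$ at distance $\rho+1$ from both $x_i$ and $x_j$, and within $\rho$ of some $x_k$ with $i\leq k\leq j$. Then $k\neq i,j$, and $x_k$ is within $2\rho+1$ of both $x_i$ and $x_j$.
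\end{proof}

Given a list of words for the elements of $B$, the recursion takes time polynomial in $n$ and in the total length of the list. Tracing back through it produces an optimal set of deletions.

\subsection{Proof of Theorem~\ref{main:dich}(1)}

Assume that $S$ does not contain two orthogonal wild subsets.

\begin{prop}[Thin triangles]\label{prop:thin}
There is an integer $\kappa$ such that, for any geodesics $[x,y]$, $[x,z]$ and $[z,y]$ in $W$, every vertex of $[x,y]$ is within $\hd$-distance $\kappa$ of $[x,z]\cup[z,y]$.
\end{prop}

\begin{proof}
Let $p\in[x,y]$, so that $\Phi(p,x)$ and $\Phi(p,y)$ are disjoint. Call a set $A$ of roots \emph{short} if $\ch(A)\leq|\cC|^2$. Every root of $\Phi(p,x)\cap\Phi(p,z)$ crosses every root of $\Phi(p,y)\cap\Phi(p,z)$, as the four points $p,x,y,z$ show. By Lemma~\ref{lem:grid} and symmetry, we may assume that the first of these sets is short.

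Let $x=q_0,\dots,q_m=z$ be the vertices of $[x,z]$, and put
\[
A_i=\{\alpha\in\Phi(p,q_i)\mid z\in\alpha^+\},\qquad
A_i'=\{\alpha\in\Phi(p,q_i)\mid x\in\alpha^+\}.
\]
Since $q_i$ lies on a geodesic from $x$ to $z$, we have $x\notin\alpha^+$ for $\alpha\in A_i$ and $z\notin\alpha^+$ for $\alpha\in A_i'$. The points $p,q_i,x,z$ thus show that every root of $A_i$ crosses every root of $A_i'$. So one of these two sets is short.

The sets $A_m$ and $A_0'$ are empty. Take the least $i$ such that $A_i$ is short. If $i>0$, then $A_{i-1}'$ is short, and $A_i'$ contains at most one further root. In all cases,
\[
\Phi(p,q_i)\subset A_i\cup A_i'\cup\bigl(\Phi(p,x)\cap\Phi(p,z)\bigr)
\]
gives $\ch(\Phi(p,q_i))\leq3|\cC|^2+1$. Lemma~\ref{lem:find} now bounds $\hd(p,q_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:dich}(1)]
Take a path of length at most $n$ from $x$ to $y$ and halve it repeatedly. By Proposition~\ref{prop:thin} and induction, every vertex of every geodesic $[x,y]$ is within $\hd$-distance $\rho(n)=\kappa\lceil\log_2n\rceil$ of the path. By Definition~\ref{def:hd}, some shortest edge path in $\widehat X$ from $x$ to $y$ has all its vertices on such a geodesic. Hence $\widehat X$ is $\rho$-narrow.

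Again by Definition~\ref{def:hd}, each element of $B_n$ is a product of $2\rho(n)+2$ elements of tame standard parabolic subgroups, each of length at most $n$. These subgroups have polynomial growth. So the set $B$ of all such products can be listed in time $n^{O(\log n)}$, and Proposition~\ref{prop:recursion} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{main:poly}}

By a theorem of Caprace \cite[Corollary~D and Theorem~B]{Cap}, the hypothesis implies that $W$ is hyperbolic relative to a finite, possibly empty, family of tame standard parabolic subgroups. Let $X$ be the cusped graph. It is obtained from the Cayley graph as follows. To each left coset $P$ of one of these subgroups, attach vertices $P\times\Z_{\geq0}$ along $P\times\{0\}$. Join $(p,k)$ to $(p,k+1)$, and join $(p,k)$ to $(q,k)$ when $0<\ell(p^{-1}q)\leq2^k$. This graph is hyperbolic \cite[Theorem~3.25]{GM}. In a $\delta$-hyperbolic space, a geodesic lies within $\delta\log_2n+1$ of any path of length $n\geq1$ with the same endpoints \cite[III.H.1.6]{BHa}. So $X$ is $\rho$-narrow with $\rho(n)=O(\log(n+1))$.

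An edge path of length $l$ in $P\times\Z_{\geq0}$ between vertices of $P$ joins elements at word distance at most $l2^l\leq4^l$. Thus each element of $B_n$ is a product $g_1\cdots g_r$ of elements of tame standard parabolic subgroups with $\ell(g_i)\leq4^{l_i}$, where the $l_i$ are positive integers with sum at most $2\rho(n)+2$. By polynomial growth, there are $2^{O(l_i)}$ choices for $g_i$. There are $2^{O(\rho(n)+1)}$ choices for the sequence $(l_i)$. All these products can therefore be listed in polynomial time, and Proposition~\ref{prop:recursion} applies. \qed

\section{Encoding choices}\label{sec:lower}

In this section $W$ is irreducible and $S$ is wild. We show that a single reflection length can record the best of exponentially many choices.

\subsection{A formula for certain words}

The first step is a standard consequence of the theory of hyperbolically embedded subgroups.

\begin{lem}[Projection]\label{lem:proj}
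There are a free subgroup $F=\langle f,h\rangle\leq W$ of rank two, a map $\pi\colon W\to F$ that is the identity on $F$, and a positive integer $C$ with the following property. If $g^{-1}g'\in S$, or if $g^{-1}g'\in F$ and $g\notin F$, then $\pi(g)$ and $\pi(g')$ are within distance $C$ in the Cayley tree of $F$.
\end{lem}

\begin{proof}
The group $W$ is acylindrically hyperbolic and has no nontrivial finite normal subgroup \cite[Lemma~7.8]{AMS}. It therefore has a hyperbolically embedded free subgroup $F$ of rank two \cite[Theorem~2.24]{DGO}. This means that there is a subset $T\subset W$ with the following properties. The Cayley graph $\Lambda$ of $W$ with respect to the alphabet $T\sqcup F$ is connected and hyperbolic. Call an edge \emph{internal} if it has its label in the alphabet $F$ and its endpoints in $F$. For each $r$, only finitely many elements of $F$ are joined to $1$ by at most $r$ edges, none of them internal.

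Let $\pi(g)$ be a point of $F$ nearest to $g$ in $\Lambda$. Suppose that $g$ and $g'$ are joined by an edge that is not internal. Shortest edge paths from $\pi(g)$ to $g$ and from $\pi(g')$ to $g'$ move away from $F$ at unit speed. Their starting points are within distance $1$, as are their endpoints, so they stay within a uniform distance $\kappa'$ of each other at equal times. Follow the first for $\kappa'+1$ steps, cross to the second, and follow it back. If either is too short for this, follow both to their ends and use the given edge instead. This joins $\pi(g)$ to $\pi(g')$ by a bounded number of edges, none internal. So $\pi(g)^{-1}\pi(g')$ lies in a fixed finite set.

Finally, write each $s\in S$ as a fixed word in $T\sqcup F$. Any internal edge met in reading one of these words has its label in a fixed finite set. The lemma follows.
\end{proof}

\begin{prop}[Choice formula]\label{prop:choice}
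Given words $a_1,b_1,\dots,a_m,b_m,c$ in $S$ with $2\lr(a_i)=\lr(b_i)$, one can construct in polynomial time a word $w$ such that
\begin{equation}\label{eq:choice}
\lr(w)=\sum_{i=1}^m\lr(b_i)+\min_{\varepsilon\in\{0,1\}^m}\lr(b_1^{\varepsilon_1}\cdots b_m^{\varepsilon_m}c).
\end{equation}
\end{prop}

\begin{proof}
Fix words in $S$ for $f^{\pm1}$ and $h^{\pm1}$, of length at most $\lambda$. We call them \emph{$F$-letters}. Writing $|\cdot|$ for the length of a word, put
\[
K=|c|+\sum_i|b_i|,\qquad P=2\sum_i|a_i|+(\lambda+2)K+4m,\qquad N=P^2+K+1.
\]
The $j$-th \emph{marker} is $\mu_j=hf^jh$. Let $y_i$ be the product of the $\mu_j$ with $C+(i-1)N<j\leq C+iN$, in increasing order, and set
\[
w=\Bigl(\prod_{i=1}^my_ia_iy_i^{-1}\,b_i\,y_ia_i^{-1}y_i^{-1}\Bigr)c.
\]
This word has polynomial length.

\emph{Upper bound.} Let $x_i=y_ia_iy_i^{-1}$. The $i$-th factor $x_ib_ix_i^{-1}$ is a product of $\lr(b_i)$ reflections. It also equals $x_i(b_ix_i^{-1}b_i^{-1})b_i$, which is a product of $2\lr(a_i)=\lr(b_i)$ reflections followed by $b_i$. Since $R$ is closed under conjugation, $\lr(w)$ is at most the right side of \eqref{eq:choice}. In particular $\lr(w)\leq K$.

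\emph{Matching markers.} Delete $\lr(w)$ letters of $w$ to obtain a closed path. Call an $F$-letter or an occurrence of a marker \emph{damaged} if it contains a deleted letter. A \emph{run} is a maximal sequence of undamaged $F$-letters within one copy of some $y_i^{\pm1}$. Divide the closed path into \emph{pieces}, namely the runs and the remaining single letters of $S$. There are at most $4m+K$ runs, and at most $P$ pieces in all.

Consider a run $\sigma$, and translate the closed path so that $\sigma$ starts in $F$. Then $\sigma$ is a geodesic in the Cayley tree of $F$. Apply $\pi$ to the endpoints of all the pieces. The two images for a given piece are within distance $C$, unless that piece is a run starting in $F$. In that case the piece is the tree geodesic between them. Next project these images to their nearest points on $\sigma$. Call a marker in $\sigma$ \emph{obstructed} if one of the projections is an interior vertex of it. Each run has at most $P$ obstructed markers.

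Suppose that an occurrence $\mu$ of $\mu_j^{\pm1}$ in $\sigma$ is not obstructed. Every projection lies weakly before or weakly after $\mu$, and $\sigma$ goes from before $\mu$ to after it. Since the path is closed, some piece goes from after $\mu$ to before it. The tree geodesic between the two images for that piece contains $\mu$ in reverse, so it has length greater than $C$. The piece is therefore a run that retraces $\mu$ backwards through the same vertices. The exponents of $f$ in different markers are distinct. Hence it does so along one of the two occurrences of $\mu_j^{\mp1}$.

\emph{Lower bound.} Fix $i$ and drop it from the notation. At most $K+P^2<N$ occurrences of markers are damaged or obstructed. So there is a marker $\mu_j$ of $y$ whose four occurrences are all undamaged and unobstructed. Write $y=y'y''$, where $y''$ begins with $\mu_j$. The $i$-th factor of $w$ is
\[
y'\,\big|\,y''ay''^{-1}\,\big|\,y'^{-1}by'\,\big|\,y''a^{-1}y''^{-1}\,\big|\,y'^{-1}.
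\]
Let $p_1,\dots,p_4$ be the vertices of the closed path at the four bars. The previous paragraph shows that $p_2\in\{p_1,p_3\}$ and $p_3\in\{p_2,p_4\}$.

If $p_2=p_3$, then the deletions make the middle subword trivial. By Lemma~\ref{lem:delete}, it contains at least $\lr(b)$ of them. Removing this subword from the undeleted factor leaves a word for $1$. Otherwise $p_1=p_2$ and $p_3=p_4$. Then the deletions make the second and fourth subwords trivial, and these contain at least $2\lr(a)=\lr(b)$ of them. Removing both subwords from the undeleted factor leaves a word for $b$.

Carry out this removal for every $i$. What remains is a word for some $b_1^{\varepsilon_1}\cdots b_m^{\varepsilon_m}c$, and it becomes trivial after at most $\lr(w)-\sum_i\lr(b_i)$ deletions. Lemma~\ref{lem:delete} completes the proof.
\end{proof}

\begin{rem}[Finding the $a_i$]\label{rem:half}
If $b_i$ has even length, then $\lr(b_i)$ is even. Consecutive prefixes of $b_i$ differ in reflection length by $1$, so one of them can serve as $a_i$.
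\end{rem}

\subsection{Proof of Theorem~\ref{main:dich}(2)}

It is convenient to describe choices by automata, as in \cite{FNU,LZ16}. An \emph{automaton} here is a directed graph on the vertices $1,\dots,Q$, with $Q\geq2$, in which each edge $e$ goes from a smaller vertex to a larger one and carries a group element $g_e$. It \emph{accepts} if the product of the labels along some directed path from $1$ to $Q$ is trivial.

\begin{lem}[Paths and subsets]\label{lem:paths}
Suppose that $z_1,\dots,z_Q$ are group elements, and that some homomorphism from the group generated by the $z_q$ and the labels to $\Z^Q$ kills the labels and sends the $z_q$ to a basis. For an edge $e$ from $q$ to $q'$ put $b_e=z_qg_ez_{q'}^{-1}$. Order the edges by their initial vertices, and put $c=z_Qz_1^{-1}$. Then the automaton accepts if and only if $(\prod_eb_e^{\varepsilon_e})c=1$ for some $\varepsilon_e\in\{0,1\}$.
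\end{lem}

\begin{proof}
If the equation holds, the homomorphism shows that the chosen edges form a unit flow from $1$ to $Q$. There are no directed cycles, so they form a single path. For any path from $1$ to $Q$, the left side telescopes to a conjugate of the product of its labels.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:dich}(2)]
The problem is in NP by Remark~\ref{rem:alg}. Applying Lemma~\ref{lem:proj} to a wild irreducible component of each of the two subsets gives a subgroup $F_2\times F_2\leq W$. After squaring its generators, we may assume that all of its elements have even length. In a free group $\langle a,b\rangle$, the elements $a^jba^{-j}$ are free generators of the subgroup they generate. So each factor supplies polynomially many free generators of polynomial length and bounded reflection length.

Take an instance of \texttt{3SAT} with clauses numbered $1,\dots,r$. For $0<t<r$, each variable $i$ and each truth value $\tau$, choose a separate free generator $x_{t,i,\tau}$ in the factor indexed by the parity of $t$. Put $x_{0,i,\tau}=x_{r,i,\tau}=1$.

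The automaton has $r$ rounds. In round $t$ it passes through the variables, in increasing order if $t$ is odd and in decreasing order if $t$ is even. At variable $i$ it chooses $\tau$ and reads $x_{t-1,i,\tau}^{-1}x_{t,i,\tau}$. Its vertices record the current position and one further bit, which says whether a choice made in this round satisfies clause $t$. The round can be completed only if one does. This automaton has polynomial size.

If a path has trivial product, exponent sums show that it makes the same choices in consecutive rounds. These choices satisfy every clause. Conversely, use one satisfying assignment in every round. The word written in one factor during round $t$ is then cancelled during round $t+1$, so the automaton accepts.

Take further free generators of the first factor as the $z_q$, and apply Lemma~\ref{lem:paths}. The elements $b_e$ have even length and bounded reflection length. By Remarks~\ref{rem:alg} and~\ref{rem:half}, we can find the numbers $\lr(b_e)$ and suitable words $a_e$ in polynomial time. The word $w$ of Proposition~\ref{prop:choice} satisfies $\lr(w)\leq\sum_e\lr(b_e)$ if and only if the instance is satisfiable.
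\end{proof}

In a spherical group, a reflection factorization is shortest exactly when its roots are linearly independent. No criterion of comparable simplicity should be expected in general.

\begin{cor}[No certificates]\label{cor:cert}
In the situation of Theorem~\ref{main:dich}(2), the set of shortest reflection factorizations is not in $\mathrm{NP}$, unless $\mathrm{NP}=\mathrm{coNP}$.
\end{cor}

\begin{proof}
By Remark~\ref{rem:alg}, every $w$ has a shortest factorization of polynomial size. That factorization and its certificate would certify $\lr(w)>k$ whenever this inequality holds.
\end{proof}

\section{Right-angled groups}\label{sec:right}

In this section we prove Theorem~\ref{main:sharp}. The idea is that a path at distance $k$ from a line in the hyperbolic plane is separated from the line by $k$ walls, each of which can store a number. The path can exchange all of these walls in $2^{O(k)}$ steps.

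\subsection{Turning at a fixed distance}

Fix $m\geq5$. Let $U$ be the right-angled Coxeter group with generators $t_i$ for $i\in\Z/m\Z$, where only consecutive generators commute. Put $D_i=\langle t_{i-1},t_{i+1}\rangle$, an infinite dihedral group.

We use the following standard facts about $U$. Distinct generators are not conjugate, and the centralizer of $t_i$ is $\langle t_i\rangle\times D_i$. The right descents of an element commute with one another. Reduced words for an element differ by commutations. Reflections in crossing walls commute.

Let $Y$ be the set of elements that have none of $t_{-1},t_0,t_1$ as a left descent. It is closed under taking prefixes. Let $Y_k$ consist of its elements of length $k$. For $k\geq1$, two such elements are the alternating products
\[
v=t_2t_0t_2\cdots\in D_1,\qquad v'=t_{-2}t_0t_{-2}\cdots\in D_{-1}.
\]

\begin{lem}[Turning]\label{lem:turn}
There is a path $\gamma$ from $v$ to $v'$ in $Y_k\cup Y_{k+1}$ without repeated vertices. It crosses each wall at most twice, and it crosses every wall that separates $1$ from $v$ or from $v'$.
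\end{lem}

\begin{proof}
Call $ut_i$ a \emph{child} of $u\in Y$ if it lies in $Y$ and is longer than $u$. We claim that the indices of the children of $u$ form a nonempty arc of the cycle $\Z/m\Z$. This is clear for $u=1$. For $u\neq1$, an index $i$ is excluded only if $t_i$ is a right descent of $u$, or if $i\in\{-1,0,1\}$ and $u\in D_i$. Now $u$ lies neither in $D_0$ nor in $D_1\cap D_{-1}=\langle t_0\rangle$. So at most one generator is excluded in the second way, and it commutes with all right descents of $u$. The excluded indices thus form a vertex or an edge of the cycle, which proves the claim.

If $i$ and $i+1$ lie on this arc, then $ut_it_{i+1}$ is a common child of $ut_i$ and $ut_{i+1}$. So the children of any $u\in Y_{k-1}$ are connected to one another within $Y_k\cup Y_{k+1}$. It follows by induction that $Y_k$ lies in one component of $Y_k\cup Y_{k+1}$. Indeed, $Y_0$ is a point, every element of $Y_k$ is a child, and successive elements of $Y_{k-1}$ along a path in $Y_{k-1}\cup Y_k$ share a child. This gives $\gamma$.

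The edges of a wall have a common label $t_i$, and their shorter endpoints form a coset of $D_i$. This coset has at most two elements of each length, so $\gamma$ crosses the wall at most twice. Finally, a wall separating $1$ from both $v$ and $v'$ would have its reflection in $D_1\cap D_{-1}$. This is impossible, since $t_0$ is not a left descent of $v$.
\end{proof}

Breadth-first search finds $\gamma$ in time $2^{O(k)}$.

\begin{defn}[Rounds and wires]\label{def:wires}
For $i\geq1$, let $p_i$ be the alternating product $t_{-1}t_1t_{-1}\cdots$ of length $i-1$. Given $r$, form a closed path as follows. Begin with a geodesic from $1$ to $v$. In \emph{round} $i$, for $1\leq i\leq r$, follow $p_i\gamma$, forwards if $i$ is odd and backwards if $i$ is even. Consecutive rounds are joined by a single step $t_{-1}$ or $t_1$, since these generators commute with $v'$ and $v$ respectively. After round $r$, follow a geodesic to $p_r$, and then return to $1$ within $D_0$.

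The steps between rounds and those of the final return are \emph{shifts}. They cross walls of $D_0$. Every other step changes the $Y$-factor of a vertex $p_iu$, and it goes \emph{up} or \emph{down} according as this factor gets longer or shorter. By the definition of $Y$, it crosses neither a wall of $D_0$ nor the wall of $t_0$. The crossings of its wall alternate between up and down, beginning with up. A \emph{wire} consists of an up step and the next crossing of the same wall.
\end{defn}

\begin{lem}[Few wires]\label{lem:wires}
Each wall carries at most three wires.
\end{lem}

\begin{proof}
The walls of $D_0$ divide $U$ into a linearly ordered family of strips, and the sets $p_iY$ lie in consecutive strips. Suppose that a wall is crossed in two distinct rounds that are not consecutive. Then it crosses both walls bounding a strip between them, so its reflection centralizes $D_0$. The centralizer of $D_0$ is $\langle t_0\rangle$, and no round crosses the wall of $t_0$. So each wall carrying a wire is crossed in at most two rounds, at most twice in each. It is crossed at most once by each of the geodesics at the start and at the end. This makes at most six crossings.
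\end{proof}

\subsection{Proof of Theorem~\ref{main:sharp}}

Let $G\leq W$ be the right-angled Artin group of the $m$-cycle, with generators $g_i$ for $i\in\Z/m\Z$. Squaring the generators, we may assume that all elements of $G$ have even length. Since $G$ is not virtually abelian, $S$ is wild.

Take an instance of \texttt{3SAT} with $\nu$ variables and $r=O(\nu^3)$ distinct clauses. Put $k=\lceil\sqrt\nu\,\rceil$ and $H=2^k$. Divide the variables into $k$ blocks of size at most $k$, and regard a \emph{value} $x\in\{0,\dots,H-1\}$ as an assignment to a block.

\emph{Tokens.} Consider the closed path of Definition~\ref{def:wires}. Give the $k$ wires that begin on the initial geodesic one \emph{token} each, one token for each block. A round is a sequence of \emph{exchanges}, each consisting of an up step followed by a down step. These two steps belong to different wires, because $\gamma$ does not backtrack. In an exchange, the wire that ends passes its token to the wire that begins. By Lemma~\ref{lem:turn}, every token is passed at least once in every round.

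\emph{The automaton.} The automaton follows the closed path. It chooses a value $x$ at each of the $k$ initial up steps, at each exchange, and at each of the $k$ final down steps. In an exchange, the same $x$ is used for both steps. Its vertices record the position and one bit. The bit says whether some exchange in the current round $i$ has chosen a value that satisfies clause $i$, when read as an assignment to the block of the token being passed. A round can be completed only if this has happened. The number $Q$ of vertices is $2^{O(k)}$. Fix an odd integer $\Omega$ with $Q<\Omega\leq Q+2$.

Number the wires on each wall by $j\in\{0,1,2\}$, using Lemma~\ref{lem:wires}, and define the \emph{weight}
\[
\omega_j(x)=\Omega\,(1+2H^jx).
\]
A step $t_i$ on a wire numbered $j$ reads $g_i^{\omega_j(x)}$ if it goes up and $g_i^{-\omega_j(x)}$ if it goes down. A shift $t_{\pm1}$ between rounds reads $g_{\pm1}^\Omega$. The final return reads the inverse of the product of these shift labels.

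\emph{Acceptance implies satisfiability.} A word in the $g_i^{\pm1}$ defines a path in $U$, on replacing each $g_i^{\pm1}$ by $t_i$. For each wall, add the exponents of the letters that cross it. This sum is unchanged by free cancellation and by the commutation relations, so it vanishes for words that are trivial in $G$.

All our weights are odd. The path defined by the labels therefore follows our closed path, traversing each edge an odd number of times. Suppose that the product of the labels is trivial. Let $x_j$ and $x_j'$ be the values chosen at the two ends of wire $j$ on some wall. Then $\sum_jH^jx_j=\sum_jH^jx_j'$, and so $x_j=x_j'$ for each $j$. Thus every token keeps one value throughout, and these values satisfy all the clauses.

\emph{Satisfiability implies acceptance.} Give each token a fixed value taken from a satisfying assignment. Every round can then be completed, because every token is passed. At a vertex $p_iu$ with $u\in Y$, the walls separating $p_i$ from $p_iu$ are exactly those with an unfinished wire. Form $\tilde u\in G$ from a reduced word for $u$ by replacing each letter $t_l$ with $g_l^\omega$, where $\omega$ is the weight of the unfinished wire on the corresponding wall. This element does not depend on the reduced word.

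By induction, the label read so far is the product of the shift labels followed by $\tilde u$. Indeed, an up step appends a factor, a down step cancels a factor that can be moved to the end, and a shift between rounds commutes with all factors of $\tilde u$. The total product is therefore trivial.

\emph{The reduction.} Put $z_q=g_0^qg_2g_0^{-q}$ for $1\leq q\leq Q$. Define a homomorphism $G\to\Z^\Omega\rtimes\Z/\Omega\Z$ by sending $g_0$ to the cyclic shift, $g_2$ to the basis vector $e_0$, and the other generators to the identity. It sends all labels into $\Z e_0$, because their exponents are multiples of $\Omega$, and it sends $z_q$ to $e_q$. So Lemma~\ref{lem:paths} applies.

There are $2^{O(k)}$ words $b_e$, each of length $2^{O(k)}$. Suppose that $\lr$ can be computed in time $n^{o(\log n)}$. Apply this algorithm to the $b_e$ and their prefixes to find words $a_e$ as in Remark~\ref{rem:half}. Then apply it to the word $w$ of Proposition~\ref{prop:choice}, which also has length $2^{O(k)}$. By \eqref{eq:choice}, this decides the instance in time $2^{o(k^2)}=2^{o(\nu)}$, contrary to ETH. \qed

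\subsection{Three behaviors}

For a finite simple graph $\Gamma$, let $W(\Gamma)$ be the graph product of infinite dihedral groups over $\Gamma$. This right-angled Coxeter group has two generators over each vertex, and it contains the right-angled Artin group $A(\Gamma)$. It is irreducible when the complement of $\Gamma$ is connected.

\begin{cor}[Trichotomy]\label{cor:three}
Suppose that the complement of $\Gamma$ is connected.
\begin{enumerate}
\item If $\Gamma$ has no induced cycle of length at least $4$, then reflection length in $W(\Gamma)$ can be computed in polynomial time.
\item If $\Gamma$ has an induced cycle of length $4$, the problem is NP-complete.
\item In all other cases, such as the pentagon, it can be solved in time $n^{O(\log n)}$ but, under ETH, not in time $n^{o(\log n)}$.
\end{enumerate}
\end{cor}

\begin{proof}
In case (1), $\Gamma$ is chordal, so it has a tree decomposition into cliques. Then $W(\Gamma)$ is the fundamental group of a finite tree of clique subgroups, all of which are tame. The Cayley graph with respect to their union is quasi-isometric to the Bass--Serre tree. It is therefore $\rho$-narrow for a constant $\rho$. As in the proof of Theorem~\ref{main:dich}(1), the set $B_n$ is contained in a set that can be listed in polynomial time.

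In case (2), the generators over the two diagonals of the cycle form orthogonal wild subsets.

In case (3), a wild set contains generators over two nonadjacent vertices. Any set orthogonal to it lies over their common neighbors. These form a clique, so that set is tame. Now apply Theorems~\ref{main:dich}(1) and~\ref{main:sharp}.
\end{proof}

\begin{rem}[Subset sum]
The recursion also decides whether an automaton accepts. Subdivide its edges so that each label is a generator or the identity, and let $i,j,k$ range over its vertices. Together with the automata constructed above, this shows that the subset sum problem in $A(\Gamma)$ obeys the same trichotomy, for every finite graph $\Gamma$. In particular it is in P when $\Gamma$ is a path with four vertices, a case left open in \cite{LZ}.
\end{rem}

\section{Future work}\label{sec:future}

\subsection{Polynomial time}
Theorem~\ref{main:dich} locates the NP-complete cases exactly, unless every problem in NP can be solved in quasi-polynomial time. Among the remaining groups, we have determined the polynomial cases completely only in the family of Corollary~\ref{cor:three}. Can they be read from the Coxeter diagram in general? Do running times strictly between polynomial and $n^{\Theta(\log n)}$ occur?

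\subsection{Stable reflection length}
Theorem~\ref{main:poly} makes long initial segments of the sequence $\lr(w^k)$ computable for hyperbolic reflection groups. Is the limit of $\lr(w^k)/k$, studied in \cite{FLM}, always rational in these groups?

\begin{thebibliography}{BGKM}

\bibitem[AMS]{AMS} Y. Antol\'in, A. Minasyan and A. Sisto, \emph{Commensurating endomorphisms of acylindrically hyperbolic groups and applications}, Groups Geom. Dyn. 10 (2016); arXiv:1310.8605.

\bibitem[BB]{BB} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter groups}, Springer, 2005.

\bibitem[BGKM]{BGKM} M. Brandenbursky, \'S. Gal, J. K\k{e}dra and M. Marcinkowski, \emph{The cancellation norm and the geometry of bi-invariant word metrics}, Glasg. Math. J. 58 (2016).

\bibitem[BHa]{BHa} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[BHo]{BHo} B. Brink and R. Howlett, \emph{A finiteness property and an automatic structure for Coxeter groups}, Math. Ann. 296 (1993).

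\bibitem[Cap]{Cap} P.-E. Caprace, \emph{Buildings with isolated subspaces and relatively hyperbolic Coxeter groups}, Innov. Incidence Geom. 10 (2009); with erratum, arXiv:math/0703799.

\bibitem[CM]{CM} P.-E. Caprace and T. Marquis, \emph{Open subgroups of locally compact Kac--Moody groups}, Math. Z. 274 (2013).

\bibitem[Car]{Car} R. W. Carter, \emph{Conjugacy classes in the Weyl group}, Compositio Math. 25 (1972).

\bibitem[CCT1]{CCT1} C. Cashen, M. Chu and J. Tao, \emph{Hyperbolic models and stability recognition for Coxeter groups}, arXiv:2608.17036.

\bibitem[CCT2]{CCT2} C. Cashen, M. Chu and J. Tao, \emph{Hierarchical hyperbolicity of Coxeter groups}, arXiv:2611.17426.

\bibitem[DGO]{DGO} F. Dahmani, V. Guirardel and D. Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. 245 (2017).

\bibitem[DFNT]{DFNT} V. Diekert, A. Frid, S. Natterer and A. Thumm, \emph{Twisted equations and palindrome length}, arXiv:2610.14536.

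\bibitem[DP]{DP} B. Drake and E. Peters, \emph{An upper bound for reflection length in Coxeter groups}, J. Algebraic Combin. 54 (2021).

\bibitem[Dus]{Dus} K. Duszenko, \emph{Reflection length in non-affine Coxeter groups}, Bull. Lond. Math. Soc. 44 (2012).

\bibitem[Dye]{Dye} M. Dyer, \emph{On minimal lengths of expressions of Coxeter group elements as products of reflections}, Proc. Amer. Math. Soc. 129 (2001).

\bibitem[FLM]{FLM} F. Fournier-Facio, M. Lotz and T. Marquis, \emph{Stable reflection length in Coxeter groups}, arXiv:2504.00229.

\bibitem[FNU]{FNU} E. Frenkel, A. Nikolaev and A. Ushakov, \emph{Knapsack problems in products of groups}, J. Symbolic Comput. 74 (2016).

\bibitem[Fu]{Fu} X. Fu, \emph{Coxeter groups, imaginary cones and dominance}, Pacific J. Math. 262 (2013).

\bibitem[Gen]{Gen} A. Genevois, \emph{Polynomial hyperbolicity and products of free groups}, arXiv:2605.20419.

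\bibitem[Gil]{Gil} R. Gilman, \emph{On the definition of word hyperbolic groups}, Math. Z. 242 (2002).

\bibitem[GM]{GM} D. Groves and J. Manning, \emph{Dehn filling in relatively hyperbolic groups}, Israel J. Math. 168 (2008).

\bibitem[Hum]{Hum} J. E. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem[IP]{IP} R. Impagliazzo and R. Paturi, \emph{On the complexity of $k$-SAT}, J. Comput. System Sci. 62 (2001).

\bibitem[LMPS]{LMPS} J. B. Lewis, J. McCammond, T. K. Petersen and P. Schwer, \emph{Computing reflection length in an affine Coxeter group}, Trans. Amer. Math. Soc. 371 (2019); arXiv:1710.06920.

\bibitem[Lia]{Lia} J. Liao, \emph{Palindromic length in free groups: reflections, noncrossing matchings, and Catalan forms}, arXiv:2609.17027.

\bibitem[LZ16]{LZ16} M. Lohrey and G. Zetzsche, \emph{Knapsack in graph groups, HNN-extensions and amalgamated products}, STACS 2016.

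\bibitem[LZ17]{LZ} M. Lohrey and G. Zetzsche, \emph{The complexity of knapsack in graph groups}, STACS 2017; arXiv:1610.00373.

\bibitem[Lo1]{Lo1} M. Lotz, \emph{Reflection length at infinity in hyperbolic reflection groups}, arXiv:2303.09300.

\bibitem[Lo2]{Lo2} M. Lotz, \emph{Powers of Coxeter elements with unbounded reflection length}, arXiv:2406.05218.

\bibitem[MNU]{MNU} A. Myasnikov, A. Nikolaev and A. Ushakov, \emph{Knapsack problems in groups}, Math. Comp. 84 (2015).

\end{thebibliography}

\end{document}
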